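\documentclass[11pt, twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathbf{H}^2_{\mathbb{C}}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Ug}{\mathrm{U}(2,1)}
\newcommand{\SUg}{\mathrm{SU}(2,1)}

\begin{document}

\title[A short proof of Krebs's theorem]{A short proof of Krebs's theorem on Toledo invariants of base orbifolds of Seifert fibered homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krebs found all Toledo invariants of semisimple $\Ug$ representations of the fundamental group of the base orbifold of a Seifert fibered homology 3-sphere. His proof classifies systems of Hodge bundles on a Dolgachev surface. We give a short proof that stays on the orbifold and reads the numerical conditions directly off an arbitrary polystable Higgs bundle. It needs no elliptic surface, moduli space or deformation argument.
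\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the semisimple representations $\rho:\pi_1^{\rm orb}(O)\to\Ug$, where $O$ is the base orbifold of a Seifert fibered homology 3-sphere. Each of them has an orbifold Toledo invariant $\tau(\rho)\in\mathbb{R}$, and Krebs \cite{Krebs} determined which numbers arise in this way. We give a new proof of his theorem (Thm.~\ref{main}), in which the only deep ingredient is the nonabelian Hodge correspondence on a curve.

The following results form the background.

\begin{itemize}
\item For a closed surface, Toledo \cite{Toledo} characterized the $\mathrm{PU}(p,1)$ representations with extremal invariant, and Xia \cite{Xia} used Higgs bundles to show that the invariant labels the components of the $\mathrm{PU}(2,1)$ representation space. The groups $\mathrm{U}(p,q)$ are treated in \cite{BGG}.

\item Garc\'{\i}a-Prada, Logares and Mu\~noz \cite{GLM} studied parabolic $\mathrm{U}(p,q)$ Higgs bundles, with applications to orbifolds and elliptic surfaces. Their existence theorem requires positive genus, whereas $O$ has genus zero.

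\item Bot\'os \cite{Botos} proved an integrality property and Toledo's inequality for 2-orbifolds.

\item Khoi \cite{Khoi} listed the irreducible $\SUg$ representations for the Brieskorn spheres $\Sigma(2,3,11)$ and $\Sigma(2,3,13)$. In the second case the Toledo invariant fails to separate components.
\end{itemize}

The orbifold $O$ is a sphere with cone points of pairwise coprime orders $m_1,\dots,m_n$ \cite{FS}. Put $M=m_1\cdots m_n$ and $\Lambda=\frac1M\mathbb{Z}$. By the Chinese remainder theorem, each $X\in\Lambda$ has a unique expansion
\begin{equation}\label{digits}
X=x+\sum_{k=1}^n\frac{x_k}{m_k},\qquad x,x_k\in\mathbb{Z},\quad 0\leq x_k<m_k.
\end{equation}
We use the matching lower case letters for the expansions of $A,B,C,Y\in\Lambda$, and we set
\[
d_1=b-c-\#\{k: b_k<c_k\},\qquad d_2=a-b-\#\{k: a_k<b_k\},
\]
\[
d_3=a-c-\#\{k: a_k<c_k\}.
\]

\begin{Mthm}[Krebs]
Suppose that $\pi_1^{\rm orb}(O)$ is infinite. A real number $\tau$ is the orbifold Toledo invariant of a semisimple representation $\pi_1^{\rm orb}(O)\to\Ug$ if and only if $\tau=\pm Y$, where $Y\in\Lambda$ satisfies at least one of the following conditions.
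\begin{itemize}
\item[\rm(i)] $3Y=A+B$ for some $A,B\in\Lambda$ with $b\leq-2$, $\;a+\#\{k:a_k\neq0\}\geq2$, $\;2A<B$ and $A<2B$.

\item[\rm(ii)] $3Y=A+B$ for some $A,B\in\Lambda$ with $-B<A<\frac12B$, $\;d_2\leq-2$ and $b\leq-2$, such that $d_1+1\leq\min(-d_2-1,-d_3-1)$ for every $C\in\Lambda$ with $d_1\geq0$ and $C\geq\frac23(A+B)$.

\item[\rm(iii)] $Y>0$ and $2y+\#\{k:y_k\geq m_k/2\}\leq-2$.

\item[\rm(iv)] $Y=0$.
\end{itemize}
\end{Mthm}

\noindent\textbf{Remark.} The equation $3Y=A+B$ is Krebs's condition $(\star)$, which asks for integers $s_k$ with $3y+\sum s_k=a+b$ and $3y_k-m_ks_k=a_k+b_k$. The arXiv version of \cite{Krebs} states the theorem twice, each time with a slip that the other statement corrects. Its introduction prescribes $s_k=\lfloor 3y_k/m_k\rfloor$, which overlooks the carry when $a_k+b_k\geq m_k$. Its last section leaves $s_k$ free, but prints the invariant in cases (i) and (ii) as $\pm(A+B)$ instead of $\pm Y$. The example in \S\ref{sec:main} shows that the reading above is forced.

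\medskip

The only earlier proof known to us is the one in \cite{Krebs}. It replaces $O$ by a Dolgachev surface with the same fundamental group, and uses the properness of the Hitchin map to deform each Higgs bundle to a system of Hodge bundles. These systems are then classified. That step requires the structure of the cotangent sheaf of the surface, a special polarization, the Hodge index theorem and a computation with \v{C}ech cocycles.

Our main observation is that the deformation and the classification can both be omitted. After a twist, a representation with invariant $Y>0$ gives a Higgs bundle $W\oplus\cO$ on $O$, with $W$ of rank 2. Suppose that (iii) fails. If $W$ has a line subbundle of degree at least $2Y$, that subbundle and its quotient verify (i). If it has none, the kernel and image of the Higgs field on $W$ verify (ii).

The other ingredients are borrowed. Working on the orbifold itself is the method of Furuta and Steer \cite{FS}, Boden \cite{Boden}, and Nasatyr and Steer \cite{NS}. Applying semistability to the kernel of the Higgs field is the usual way to prove Toledo's inequality \cite{Xia,BGG}. Our division into two cases resembles the way Harder--Narasimhan filtrations determine limits of rank 3 Higgs bundles in \cite{GZ}. For existence we use Xia's binary and ternary Higgs bundles, as Krebs does. His cocycle computation is replaced by a dimension count of a kind familiar from the theory of rank 2 bundles (compare \cite{LN}).

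In \S\ref{sec:toledo} we express the Toledo invariant as a degree. In \S\ref{sec:line} we describe line bundles on $O$ and their extensions, and in \S\ref{sec:higgs} we state the nonabelian Hodge correspondence. The theorem is proved in \S\ref{sec:main}. No result of \cite{Krebs} is used.

\section{Toledo invariants}\label{sec:toledo}

In this section we fix our conventions for bundles on $O$ and recall the definition of the invariant. Write
\[
\Gamma=\pi_1^{\rm orb}(O)=\langle u_1,\dots,u_n\mid u_k^{m_k}=u_1\cdots u_n=1\rangle,
\qquad \kappa=-2+\sum_k\frac{m_k-1}{m_k}.
\]
In the abelianization of $\Gamma$, the order of $u_k$ divides both $m_k$ and $M/m_k$. Hence $\Gamma$ is perfect, and every representation into $\Ug$ takes values in $\SUg$.

Since $\Gamma$ is infinite, we have $n\geq3$ and $\kappa=-\chi(O)\geq0$. The integer $M\kappa$ is prime to $M$, so $\kappa>0$. We may therefore write $O=\Gamma\backslash\mathbb{H}$, where $\Gamma$ acts on the upper half-plane $\mathbb{H}$ as a cocompact Fuchsian group. Fix a torsion-free normal subgroup $\Gamma_0$ of finite index. The finite group $G=\Gamma/\Gamma_0$ acts faithfully on the compact Riemann surface $S=\Gamma_0\backslash\mathbb{H}$, with quotient $\CP$.

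A \emph{bundle on $O$} is a $G$-equivariant vector bundle on $S$, or equivalently a $\Gamma$-equivariant one on $\mathbb{H}$. Maps and subbundles are always equivariant. Bundles are holomorphic unless they are called smooth. We put
\[
\deg E=\frac{\deg_S E}{|G|},\qquad H^i(E)=H^i(S,E)^G.
\]
Taking $G$-invariants is exact, so we have the usual long exact sequences, and $H^1$ classifies extensions. The canonical bundle $K$ of $S$ is a bundle on $O$, of degree $\kappa$ by the Riemann--Hurwitz formula.

Let $\Ug$ be the group of the Hermitian form $|z_0|^2-|z_1|^2-|z_2|^2$, and let $\CH$ be the ball of positive lines $[1:z_1:z_2]$. It carries the invariant form
\[
\omega=\frac{i}{2\pi}\,\partial\overline\partial\log(1-|z_1|^2-|z_2|^2).
\]

\begin{Def}
Let $\rho:\Gamma\to\Ug$ be a representation and let $f:\mathbb{H}\to\CH$ be a smooth $\rho$-equivariant map. The \emph{orbifold Toledo invariant} $\tau(\rho)$ is the integral of $f^*\omega$ over a fundamental domain of $\Gamma$.
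\end{Def}

This is the normalization of \cite{Krebs}. For semisimple $\rho$, a map $f$ is supplied by Thm.~\ref{hodge}. The lines $f(z)\subset\mathbb{C}^3$ form a smooth line bundle $L_f$ on $O$, with $\Gamma$ acting through $\rho$.

\begin{Lem}\label{toledo}
We have $\tau(\rho)=-\deg L_f$, and this number does not depend on $f$. The complex conjugate representation has $\tau(\overline\rho)=-\tau(\rho)$.
\end{Lem}

\begin{proof}
The section $(1,z_1,z_2)$ of the tautological line bundle on $\CH$ has squared norm $1-|z_1|^2-|z_2|^2$. The Chern form of that bundle is thus $-\omega$, which gives the formula. Two positive lines are never orthogonal, so orthogonal projection identifies $L_f$ with $L_{f'}$ for any other choice $f'$. Finally, complex conjugation of the ball takes $\omega$ to $-\omega$.
\end{proof}

\section{Orbifold line bundles and their extensions}\label{sec:line}

Here we prove the two facts about bundles on $O$ that we need. The first is standard (compare \cite{FS}). For $X\in\Lambda$, let $d(X)$ denote the integer $x$ in \eqref{digits}. Clearly
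\begin{equation}\label{super}
d(X)\leq X\qquad\text{and}\qquad d(X)+d(X')\leq d(X+X').
\end{equation}

\begin{Lem}\label{line}
{\rm(a)} The degree is an isomorphism from the group of line bundles on $O$ onto $\Lambda$. We write $\cO(X)$ for the line bundle of degree $X$, and $H^i(X)$ and $h^i(X)$ for its cohomology groups and their dimensions.

{\rm(b)} $h^0(X)=\max(0,d(X)+1)$ and $h^1(X)=\max(0,-d(X)-1)$.

{\rm(c)} There is a nonzero map $\cO(X)\to K$ if and only if $d(X)\leq-2$.
\end{Lem}

\begin{proof}
Let $P$ be an unramified fibre of $S\to\CP$, and let $P_k$ be the reduced fibre over the $k$th cone point. Their line bundles have degrees $1$ and $1/m_k$. By Hilbert's Theorem 90, any line bundle on $O$ has a nonzero invariant meromorphic section. After multiplying it by a rational function on $\CP$, we may assume that its divisor is $xP+\sum x_kP_k$ with $0\leq x_k<m_k$. Part (a) now follows from the existence and uniqueness of \eqref{digits}.

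The order along $P_k$ of an invariant meromorphic function is a multiple of $m_k$. If it is at least $-x_k$, it is therefore at least $0$. So the invariant local sections of $\cO(X)$ form the line bundle of degree $x$ on $\CP$, and (b) follows. For (c), apply (b) to
\[
\kappa-X=(-2-x)+\sum_k\frac{m_k-1-x_k}{m_k}.\qedhere
\]
\end{proof}

\begin{Lem}\label{ext}
Let $A,B\in\Lambda$ and let $t>A$. There is an extension
\begin{equation}\label{seq}
0\to\cO(A)\to W\to\cO(B)\to0
\end{equation}
in which $W$ has no line subbundle of degree $\geq t$ if and only if
\[
h^0(B-C)\leq h^1(A-C)\quad\text{for all $C\in\Lambda$ with $C\geq t$.}
\]
\end{Lem}

\begin{proof}
Let $\xi\in H^1(A-B)$ be the class of \eqref{seq}. A nonzero map $\cO(C)\to W$ generates a line subbundle of degree $\geq C$. Hence $W$ has the stated property exactly when $H^0(W\otimes\cO(-C))=0$ for all $C\geq t$. For these $C$ we have $H^0(A-C)=0$, so $H^0(W\otimes\cO(-C))$ is the kernel of the coboundary map
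\[
H^0(B-C)\to H^1(A-C),\qquad s\mapsto s\xi.
\]
The inequalities are therefore necessary.

Conversely, assume them, and fix $C\geq t$ with $h^0(B-C)>0$. Multiplication by a nonzero $s\in H^0(B-C)$ embeds the sheaf $\cO(A-B)$ in $\cO(A-C)$ with finitely supported cokernel. It thus maps $H^1(A-B)$ onto $H^1(A-C)$. Consequently the pairs $([s],\xi)$ with $s\xi=0$ form a vector bundle over $\mathbb{P}H^0(B-C)$, whose total space has dimension
\[
h^0(B-C)-1+h^1(A-B)-h^1(A-C)<h^1(A-B).
\]
Its image in $H^1(A-B)$ has measure zero. Only finitely many $C$ are involved, as $t\leq C\leq B$. Any $\xi$ outside all these images gives the required $W$.
\end{proof}

\section{U(2,1) Higgs bundles}\label{sec:higgs}

We next state the correspondence between representations and Higgs bundles, and put it in the form that we shall use.

\begin{Def}
A \emph{Higgs bundle} on $O$ is a bundle $V$ with a map $\theta:V\to V\otimes K$. A subbundle $E$ is \emph{$\theta$-invariant} if $\theta(E)\subset E\otimes K$. The \emph{slope} of a nonzero bundle is its degree divided by its rank. We call $(V,\theta)$ \emph{stable} if all its proper nonzero $\theta$-invariant subbundles have smaller slope than $V$, and \emph{polystable} if it is a direct sum of stable Higgs bundles of equal slope. A \emph{$\Ug$ Higgs bundle} is a Higgs bundle with a splitting $V=V_P\oplus V_Q$, of ranks $2$ and $1$, such that $\theta(V_P)\subset V_Q\otimes K$ and $\theta(V_Q)\subset V_P\otimes K$.
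\end{Def}

A polystable Higgs bundle is \emph{semistable}: none of its $\theta$-invariant subbundles has slope greater than that of $V$.

\begin{Thm}[Nonabelian Hodge correspondence]\label{hodge}
For every semisimple $\rho:\Gamma\to\SUg$ there are a $\rho$-equivariant harmonic map $f:\mathbb{H}\to\CH$ and a polystable $\Ug$ Higgs bundle $(V_P\oplus V_Q,\theta)$ on $O$, with trivial determinant, such that $V_Q\cong L_f$ as smooth bundles on $O$. Conversely, every polystable $\Ug$ Higgs bundle on $O$ with trivial determinant arises in this way from a semisimple $\rho$.
\end{Thm}

The correspondence is due to Hitchin \cite{Hitchin}, Donaldson \cite{Donaldson}, Corlette \cite{Corlette} and Simpson \cite{Simpson}. The version for a real semisimple group and a curve with a finite group action is in Garc\'{\i}a-Prada and Wilkin \cite{GW}; we use the case of a holomorphic action and trivial cocycle. See also \cite[\S3]{ALS}, and see \cite{Xia,BGG} for the description in terms of vector bundles.

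\begin{Cor}\label{slope}
A real number $Y$ is the Toledo invariant of a semisimple representation $\Gamma\to\Ug$ if and only if $Y\in\Lambda$ and there is a polystable $\Ug$ Higgs bundle of slope $Y$ whose summand $V_Q$ is the trivial bundle $\cO$.
\end{Cor}

\begin{proof}
By Lemma~\ref{line}(a), a bundle has trivial determinant exactly when it has degree $0$. So by Lemma~\ref{toledo} and Thm.~\ref{hodge}, $Y$ occurs if and only if $Y\in\Lambda$ and some polystable $\Ug$ Higgs bundle of slope $0$ has $V_Q=\cO(-Y)$. Tensoring with $\cO(Y)$ adds $Y$ to every slope and does not affect polystability.
\end{proof}

We write such a Higgs bundle as $W\oplus\cO$. Here $\deg W=3Y$, and $\theta$ consists of two maps
\[
\gamma:W\to K,\qquad \beta:\cO\to W\otimes K.
\]

\section{Main Theorem and an Example}\label{sec:main}

We first rewrite the numerical conditions in the notation of \S\ref{sec:line}, and then prove the theorem.

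\begin{Lem}\label{dict}
For $Y\in\Lambda$, conditions {\rm(i)--(iv)} are respectively equivalent to the following.
\begin{itemize}
\item[\rm(I)] $3Y=A+B$ for some $A,B\in\Lambda$ with $A<Y<B$, $\;d(B)\leq-2$ and $d(-A)\leq-2$.
\item[\rm(II)] $Y>0$, and $3Y=A+B$ for some $A,B\in\Lambda$ with $A<Y$ and $d(B)\leq-2$, such that $h^0(B-C)\leq h^1(A-C)$ for all $C\in\Lambda$ with $C\geq2Y$.
\item[\rm(III)] $Y>0$ and $d(2Y)\leq-2$.
\item[\rm(IV)] $Y=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Counting carries in \eqref{digits} gives
\[
d(-A)=-a-\#\{k:a_k\neq0\},\qquad d(2Y)=2y+\#\{k:y_k\geq m_k/2\},
\]
\[
d(B-C)=d_1,\qquad d(A-B)=d_2,\qquad d(A-C)=d_3.
\]
When $A+B=3Y$, the inequalities $2A<B$, $A<2B$ and $-B<A$ say that $A<Y$, $Y<B$ and $Y>0$, respectively.

It remains to compare the conditions on $C$ in (ii) and (II). By Lemma~\ref{line}(b), the inequality $h^0(B-C)\leq h^1(A-C)$ is automatic if $d_1<0$, and means $d_1+1\leq-d_3-1$ if $d_1\geq0$. In the latter case $d_3\geq d_1+d_2\geq d_2$ by \eqref{super}, so $-d_3-1$ is the minimum appearing in (ii). Finally, $A<Y$ gives $B>2Y$, and the inequality for $C=B$ is the requirement $d_2\leq-2$.
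\end{proof}

The Main Theorem is now contained in the following statement.

\begin{Thm}\label{main}
{\rm(a)} If $\rho:\Gamma\to\Ug$ is semisimple, then $Y=|\tau(\rho)|$ lies in $\Lambda$ and satisfies one of {\rm(I)--(IV)}.

{\rm(b)} If $Y\in\Lambda$ satisfies one of {\rm(I)--(IV)}, then $Y$ and $-Y$ are Toledo invariants of semisimple representations $\Gamma\to\Ug$.
\end{Thm}

\begin{proof}
(a) Replacing $\rho$ by $\overline\rho$ if necessary, we have $\tau(\rho)=Y$. By Cor.~\ref{slope}, $Y\in\Lambda$ and there is a polystable $\Ug$ Higgs bundle $W\oplus\cO$ of slope $Y$. Assume that (III) and (IV) fail. Then $Y>0$ and $d(2Y)>-2$, so Lemma~\ref{line}(c) gives:
\begin{equation}\label{key}
\text{if $X\geq2Y$ and $\operatorname{Hom}(\cO(X),K)\neq0$, then $d(X)\leq-2$ and $X>2Y$.}
\end{equation}

The subbundle $W$ has slope $\frac32Y>Y$, so it is not $\theta$-invariant. Thus $\gamma\neq0$. Write $\ker\gamma=\cO(A)$ and $W/\ker\gamma=\cO(B)$, so that $A+B=3Y$. Since $\ker\gamma$ is $\theta$-invariant, $A\leq Y$, and hence $B\geq2Y$. As $\gamma$ induces a nonzero map $\cO(B)\to K$, we get from \eqref{key} that $d(B)\leq-2$ and $A<Y$. If $W$ has no line subbundle of degree $\geq2Y$, then (II) holds, by Lemma~\ref{ext} with $t=2Y$.

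Suppose instead that $W$ has a line subbundle $N=\cO(B')$ with $B'\geq2Y$. Write $W/N=\cO(A')$, so that $A'+B'=3Y$. Since $B'>A$, we have $N\neq\ker\gamma$, so $\gamma|_N\neq0$. By \eqref{key}, $d(B')\leq-2$ and $B'>2Y$. In particular $A'<Y<B'$. Moreover $N\oplus\cO$ has slope $\frac12B'>Y$, so it is not $\theta$-invariant. This can only be because $\beta$ does not take values in $N\otimes K$. Hence $\beta$ induces a nonzero map $\cO\to\cO(A')\otimes K$, and $d(-A')\leq-2$ by Lemma~\ref{line}(c). So $A'$ and $B'$ satisfy (I).

\smallskip
(b) By Lemma~\ref{toledo} it is enough to realize $Y$. In case (IV), take the trivial representation. In each other case we construct a polystable $W\oplus\cO$ of slope $Y$ and apply Cor.~\ref{slope}. The nonzero maps chosen below exist by Lemma~\ref{line}(c).

\emph{Case} (I). Let $W=\cO(A)\oplus\cO(B)$. Take $\gamma$ to be zero on $\cO(A)$ and nonzero on $\cO(B)$, and take $\beta$ nonzero with values in $\cO(A)\otimes K$. At a general point $\theta$ is a single nilpotent Jordan block. The only proper nonzero $\theta$-invariant subbundles are therefore $\cO(A)$ and $\cO(A)\oplus\cO$. Their slopes are $A<Y$ and $\frac12(3Y-B)<Y$, so the Higgs bundle is stable.

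\emph{Case} (II). By Lemma~\ref{ext}, there is an extension \eqref{seq} all of whose line subbundles have degree $<2Y$. Let $\beta=0$, and let $\gamma$ be the projection $W\to\cO(B)$ followed by a nonzero map to $K$. Let $E$ be a proper nonzero $\theta$-invariant subbundle. If $\theta$ vanishes on $E$, then $E\subset\cO(A)\oplus\cO$, so the slope of $E$ is at most $\max(A,0)<Y$. Otherwise $E$ contains $\cO$, because $\theta$ takes values in $\cO\otimes K$. Then $E$ is $\cO$, or $N\oplus\cO$ for a line subbundle $N\subset W$, and again its slope is less than $Y$. The Higgs bundle is stable.

\emph{Case} (III). Let $W=\cO(Y)\oplus\cO(2Y)$ and $\beta=0$. Take $\gamma$ to be zero on $\cO(Y)$ and nonzero on $\cO(2Y)$. We obtain the direct sum of the Higgs bundles $\cO(Y)$ and $\cO(2Y)\oplus\cO$, both of slope $Y$. The first has rank 1. The second is stable, since its only $\theta$-invariant line subbundle is $\cO$. So the sum is polystable.
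\end{proof}

It follows that the arithmetic conditions matter only when $|\tau|\leq1$. For other elements of $\Lambda$, the sole constraint is Toledo's inequality.

\begin{Cor}
Every semisimple $\rho$ has $|\tau(\rho)|\leq\kappa/2$, and every $Y\in\Lambda$ with $1<|Y|\leq\kappa/2$ is the Toledo invariant of a semisimple representation.
\end{Cor}

\begin{proof}
For $Y>0$, each of (I)--(III) provides an $X\geq2Y$ with $d(X)\leq-2$, and then $X\leq\kappa$. This proves the inequality. If $Y=\kappa/2$ lies in $\Lambda$, it satisfies (III). If $1<Y<\kappa/2$, put $B=\kappa$ and $A=3Y-\kappa<Y$. For $C\geq2Y$, \eqref{super} gives $d_1+d_3\leq3Y-2C<-1$. Hence $d_1+1\leq-d_3-1$, and (II) holds.
\end{proof}

\noindent\textbf{Example.} Take $(m_1,m_2,m_3)=(2,3,11)$, so that $\Lambda=\frac1{66}\mathbb{Z}$ and $\kappa=\frac5{66}$. We have $d(X)\leq-2$ exactly when $\kappa-X$ is a nonnegative integer combination of $\frac12$, $\frac13$ and $\frac1{11}$. The only positive such $X$ is $\kappa$. For $Y>0$, this rules out (III), and in (I) and (II) it forces $B=\frac5{66}>2Y$.

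If $Y=\frac1{66}$, then $A=-\frac2{66}$ and $d(A-B)=-2$. The only $C\geq2Y$ with $h^0(B-C)>0$ is $C=B$, so (II) holds. If $Y=\frac2{66}$, then $A=\frac1{66}$ and $\kappa+A=\frac1{11}$, so (I) holds. The Toledo invariants are therefore
\[
0,\quad\pm\tfrac1{66},\quad\pm\tfrac2{66}.
\]
The count of five agrees with \cite{Krebs} and \cite{Khoi}.

This example also supports the Remark in the introduction. The values $\pm\frac2{66}$ come only from $(A,B)=(\frac1{66},\frac5{66})$ and $(-\frac5{66},-\frac1{66})$. Both pairs have $a_1+b_1=2=m_1$, so carries must be allowed in $(\star)$. For both, $A+B=\pm\frac6{66}$ violates Toledo's inequality, so the factor $\frac13$ is needed too.

\end{document}
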